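\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}[conjecture]{Problem}
\newtheorem{claim}{Claim}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}

\begin{document}

\title[Polynomial $\chi$-boundedness and pivot-minors]{Polynomial $\chi$-boundedness for graphs excluding a circle graph and a line graph as pivot-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a class of graphs closed under taking pivot-minors is polynomially $\chi$-bounded whenever it omits some circle graph and some line graph. In particular, for every $k\ge3$ there is $d$ such that every graph $G$ with no pivot-minor isomorphic to $C_k$ satisfies $\chi(G)\le\omega(G)^d$. This answers a question of Kim and Oum.
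\end{abstract}

\maketitle

\section{Introduction}
Graphs in this paper are finite and simple. We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic number, the clique number, and the independence number of a graph $G$. A class of graphs closed under taking induced subgraphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all of its members $G$. It is \emph{polynomially $\chi$-bounded} if we can take $f(\omega)=\omega^d$ for some $d$. Bria\'nski, Davies, and Walczak~\cite{BDW} showed that the second property is strictly stronger. It gives $|V(G)|\le\alpha(G)\omega(G)^d$, and so it implies the Erd\H{o}s-Hajnal property.

Kim and Oum~\cite{KO} proved the strong Erd\H{o}s-Hajnal property for graphs with no pivot-minor isomorphic to the cycle $C_k$, and Davies~\cite{DaviesEH} extended this to every excluded pivot-minor. Kim and Oum also made the following conjecture, asked earlier as a question by Kim, Kwon, Oum, and Sivaraman~\cite{KKOS}.

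\begin{conjecture}[Kim and Oum~\cite{KO}]\label{con:main}
For each graph $H$, the graphs with no pivot-minor isomorphic to $H$ form a polynomially $\chi$-bounded class.
\end{conjecture}

The conjecture holds when $H$ is a path~\cite{KKOS}. For $H=C_k$, Choi, Kwon, and Oum~\cite{CKO} gave a bound exponential in $\omega(G)$, and Kim and Oum asked for a polynomial one. For general $H$, Davies~\cite{Davies} proved $\chi$-boundedness for pivot-minor-closed classes in which the chromatic number is bounded in terms of that of balls of radius two.

More is known for vertex-minors. A \emph{circle graph} is the intersection graph of a set of chords of a circle. Geelen, Kwon, McCarty, and Wollan~\cite{GKMW} proved that excluding a circle graph as a vertex-minor bounds the rank-width, and Bonamy and Pilipczuk~\cite{BP} proved that classes of bounded rank-width are polynomially $\chi$-bounded. This route is closed for pivot-minors. The bipartite graphs have unbounded rank-width and form a pivot-minor-closed class~\cite{Oum05}, so excluding an odd cycle does not bound the rank-width.

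Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $\cC$ be a class of graphs closed under taking pivot-minors. If some circle graph and some line graph are not in $\cC$, then $\cC$ is polynomially $\chi$-bounded.
\end{theorem}

Thus Conjecture~\ref{con:main} holds for every circle graph $H$ that is a pivot-minor of a line graph. By a theorem of Oum~\cite{Oum09}, this includes all bipartite circle graphs. It also includes all cycles, which answers the question of Kim and Oum.

\begin{corollary}\label{cor:cycle}
For every $k\ge3$, there exists $d$ such that every graph $G$ with no pivot-minor isomorphic to $C_k$ satisfies $\chi(G)\le\omega(G)^d$.
\end{corollary}

Circle graphs and line graphs both have unbounded rank-width, so Theorem~\ref{thm:main} contains the theorem of Bonamy and Pilipczuk. Our proof uses none of the results above.

Section~\ref{sec:prelim} collects definitions and elementary lemmas. In Section~\ref{sec:find}, we describe two configurations that force a given circle graph or line graph as a pivot-minor. In Section~\ref{sec:local}, we use one of them to bound $\chi(G)$ by a polynomial in the chromatic numbers of neighborhoods. Induction on $\omega(G)$ would then give only a doubly exponential bound. In Section~\ref{sec:proof}, we use the other configuration and a decomposition lemma, valid for all graphs, to replace this induction by one of bounded depth. Section~\ref{sec:discussion} discusses what remains of Conjecture~\ref{con:main}.

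\section{Preliminaries}\label{sec:prelim}
Let $[n]=\{1,\dots,n\}$. For $X\subseteq V(G)$, we abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$, and we call $X$ \emph{connected} if $G[X]$ is. We use $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods, and we put
\[\nu(G)=\max_{v\in V(G)}\chi(N[v]).\]
Two disjoint sets are \emph{complete} to each other if all edges between them are present, \emph{anticomplete} if none is, and \emph{pure} in either case. A vertex outside $X$ that is not pure to $X$ is \emph{mixed} on $X$. A vertex \emph{separates} an edge $uv$ if it is mixed on $\{u,v\}$.

We identify subsets of $V(G)$ with vectors in $\mathbb F_2^{V(G)}$. Let $\ip{\cdot}{\cdot}$ be the bilinear form such that two vertices $u$, $v$ satisfy $\ip uv=1$ exactly when they are adjacent. A vector is \emph{orthogonal to $U\subseteq V(G)$} if it is orthogonal to each vertex of $U$. \emph{Pivoting} an edge $uv$ produces the graph $G\wedge uv$ in which $uv$ is still an edge and whose form satisfies
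\begin{equation}\label{eq:pivot}
\ip ab'=\ip ab+\ip au\ip bv+\ip av\ip bu,\qquad \ip au'=\ip av,\qquad \ip av'=\ip au
\end{equation}
for all vertices $a,b\notin\{u,v\}$. A \emph{pivot-minor} of $G$ is a graph obtained by pivoting edges and deleting vertices, taken up to isomorphism.

By \emph{pivoting inside $T$} we mean pivoting a sequence of edges with both ends in $T$. This does not change the neighborhood of any vertex anticomplete to $T$. Since pivoting is an involution that acts within one component, it preserves connectedness. So if $T$ is connected, then after pivoting inside $T$ the set $T$ is still connected and $N(T)$ is the same.

We will find pivot-minors through the following form of the Schur complement.

\begin{lemma}\label{lem:restrict}
Let $U$, $Y$, $B$ be disjoint subsets of $V(G)$ such that $U$ is independent and no nonempty subset of $Y$ is orthogonal to $U$. For each $b\in B$, let $w_b$ be the sum of $b$ and a subset of $Y$, and suppose that $w_b$ is orthogonal to $U$. Then the graph on $B$ in which $b$ and $b'$ are adjacent exactly when $\ip{w_b}{w_{b'}}=1$ is a pivot-minor of $G$.
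\end{lemma}
\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. Choose $y\in Y$ and a neighbor $u\in U$ of $y$, and let $G'=(G\wedge uy)-u-y$. The linear map $\phi(a)=a+\ip auy$ is a bijection from $\mathbb F_2^{V(G')}$ to the subsets of $V(G)-\{u\}$ orthogonal to $u$, and its inverse deletes $y$. By~\eqref{eq:pivot}, the form of $G'$ is $\ip{\phi(\cdot)}{\phi(\cdot)}$. As $\phi$ fixes each vertex of $U-\{u\}$, we can apply the induction hypothesis to $G'$ with $U-\{u\}$, $Y-\{y\}$, and the vectors $\phi^{-1}(w_b)$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $P$ be the vertex set of an induced path $p_0p_1\cdots p_n$. By pivoting inside $P$, we can arrange that $p_0$ has at least $\lfloor n/2\rfloor$ neighbors in $P$ and is within distance two in $G[P]$ of every vertex of $P$.
\end{lemma}
\begin{proof}
Pivot $p_1p_2,p_3p_4,\dots$ in turn. After $t$ pivots, $p_0p_{2t+1}\cdots p_n$ is an induced path, and for $1\le s\le t$ the vertex $p_{2s}$ is adjacent to $p_0$ and $p_{2s-1}$ and to none of $p_{2t+1},\dots,p_n$. Take $t=\lfloor n/2\rfloor$.
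\end{proof}

The next facts are standard; (b) is an argument of Wagon~\cite{Wagon}.

\begin{lemma}\label{lem:color}
Let $X\subseteq V(G)$ be nonempty with $\omega(X)\le\omega$.
\begin{enumerate}[(a)]
\item Some $b\in X$ satisfies $\chi(X)\le\omega\,(1+\chi(X-N[b]))$.
\item If $G[X]$ has an edge, then it has an edge $uu'$ with $\chi(X)\le\omega+\omega^2\chi(X-N[\{u,u'\}])$.
\item If $P$ is a shortest path of $G[X]$ between its ends, then $\chi(X\cap N[V(P)])\le4\nu(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a maximum clique of $G[X]$. Every vertex of $X-K$ has a non-neighbor in $K$, which gives (a). For $u\in K$, the vertices of $X$ with neighborhood $K-\{u\}$ in $K$ form an independent set. Every vertex in none of these sets is anticomplete to an edge of $K$, which gives (b). For (c), vertices at distance at least four on $P$ have anticomplete closed neighborhoods in $G[X]$.
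\end{proof}

\section{Finding a circle graph or a line graph as a pivot-minor}\label{sec:find}
A \emph{tower with $q$ rows} is a sequence $(T_1,M_1,\dots,T_q,M_q,C)$ of disjoint vertex sets such that for each $i\in[q]$,
\begin{itemize}
\item $T_i$ is connected and $M_i\subseteq N(T_i)$, and
\item $T_i$ is anticomplete to $C$ and to $T_j\cup M_j$ for all $j>i$.
\end{itemize}
Similar structures are used in~\cite{CSS,Davies}. A tower remains a tower when we discard rows, pivot inside $C$, or pivot inside some $T_i$. The last operation changes no edge meeting $C$ or meeting $T_j$ for $j\ne i$.

We first simplify the sets $T_i$. A \emph{star} for a set $Y$ is a vertex $x$ complete to $Y$. A \emph{spider} for $Y$ consists of a vertex $x$ anticomplete to $Y$ and pairwise non-adjacent neighbors $p_y$ $(y\in Y)$ of $x$ such that $y$ is the only neighbor of $p_y$ in $Y$. The following lemma plays the role that bloated trees play for vertex-minors in~\cite{Davies}. The connectivity argument in its proof is a version of one for isotropic systems; see Bouchet~\cite{Bouchet}.

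\begin{lemma}\label{lem:hub}
For every $n$, there exists $N$ with the following property. If $T$ is connected and $Y\subseteq N(T)$ has at least $N$ vertices, then by pivoting inside $T$ we can make $T$ contain a star or a spider for some $n$ vertices of $Y$.
\end{lemma}
\begin{proof}
Suppose that we cannot obtain such a star. Pivot inside $T$ and replace $T$ by a connected subset with $Y\subseteq N(T)$ so that $|T|$ is minimum. Then $|T|\ge N/n$. A large connected graph has a vertex of large degree or a long induced path. So by Lemma~\ref{lem:path}, we may assume that some $x\in T$ has as many neighbors in $T$ as we wish.

Let $v\in T$ be a neighbor of $x$ that is a cut vertex of $G[T]$, and let $G'=G\wedge vx$. We claim that $G'[T-\{v\}]$ is connected. Choose a neighbor $z$ of $v$ in a component of $G[T-\{v\}]$ not containing $x$. In $G'$, the vertex $x$ is adjacent to all other vertices of $N_G(v)$, and $z$ is adjacent to all of $(N_G(x)\cap T)-\{v\}$. The remaining vertices of $T-\{v\}$ keep their neighborhoods, and the claim follows.

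By minimality, some $y\in Y$ has $v$ as its only neighbor in $T$ in the graph $G'$. By~\eqref{eq:pivot}, $N_G(y)\cap T=N_G(v)\cap T$, and in particular $y$ is adjacent to $x$ in $G$. Distinct cut vertices of $G[T]$ have distinct neighborhoods in $T$. Therefore fewer than $n$ neighbors of $x$ are cut vertices of $G[T]$.

For every other neighbor $v$ of $x$ in $T$, minimality gives $y_v\in Y$ whose only neighbor in $T$ is $v$. If $n$ such vertices $v$ are pairwise non-adjacent, then we have a spider. Otherwise, Ramsey's theorem gives $2n$ pairwise adjacent ones $v_1,\dots,v_{2n}$. Pivot $v_1v_2,v_3v_4,\dots$ in turn. After $t$ pivots, $\{x,v_{2t+1},\dots,v_{2n}\}$ is a clique complete to $y_{v_1},\dots,y_{v_{2t}}$. So $x$ becomes a star, a contradiction.
\end{proof}

An \emph{array with $q$ rows and $m$ columns} is a tower with distinct vertices $y_{i,k}\in M_i$ for $i\in[q]$ and $k\in[m]$, called \emph{cells}, such that the following hold.
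\begin{itemize}
\item Each $T_i$ contains a specified star $x_i$ or spider $(x_i;p_{i,1},\dots,p_{i,m})$ for the cells of row $i$. We speak of \emph{star rows} and \emph{spider rows}.
\item For $k\ne l$, the value $\ip{y_{i,k}}{y_{j,l}}$ depends only on $i$, $j$, and whether $k<l$.
\item $\ip{y_{i,k}}{p_{j,l}}$ depends only on $i$, $j$, and whether $k<l$, $k=l$, or $k>l$.
\item $\ip{y_{i,k}}{x_j}$ depends only on $i$ and $j$.
\end{itemize}
Suppose that a tower has distinct vertices $y_{i,k}\in M_i$ for sufficiently many $k$, in terms of $q$ and $m$. By Lemma~\ref{lem:hub} and Ramsey's theorem, we can turn it into an array with $m$ columns by pivoting inside the sets $T_i$ and discarding columns. In every array,
\begin{equation}\label{eq:cancel}
\begin{minipage}{0.85\textwidth}
for $k<k'$, the vector $y_{i,k}+y_{i,k'}$ is orthogonal to every $x_j$, and to every $y_{j,l}$ and $p_{j,l}$ with $l<k$ or $l>k'$.
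\end{minipage}
\end{equation}
Davies~\cite[Section 2]{Davies} uses such a cancellation to remove unwanted edges at the centers of stars.

The \emph{check} of a cell $y_{i,k}$ is $x_i$ in a star row and $p_{i,k}$ in a spider row. A set $Y$ of cells is \emph{admissible} if it has at most one cell in each star row. In this case $Y$ and the set $U$ of its checks satisfy the conditions on $U$ and $Y$ in Lemma~\ref{lem:restrict}. Indeed, $U$ is independent. Given a nonempty subset of $Y$, take a cell of it in the earliest possible row; its check has exactly one neighbor in the subset.

Two rows $i\ne j$ are \emph{twisted} if $\ip{y_{i,k}}{y_{j,l}}$ takes different values for $k<l$ and for $k>l$. Pairwise twisted rows behave like the comparability grids of~\cite{GKMW}.

\begin{lemma}\label{lem:twist}
If $G$ has an array with $h$ pairwise twisted star rows and at least $2h$ columns, then every $h$-vertex circle graph is a pivot-minor of $G$.
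\end{lemma}
\begin{proof}
Number the ends of the chords $1,\dots,2h$ around the circle. If the $i$-th chord has ends $k$ and $k'$, let $w_i=y_{i,k}+y_{i,k'}$ and put $y_{i,k'}$ into $Y$. By~\eqref{eq:cancel}, $w_i$ is orthogonal to all checks. Since the rows are twisted, $\ip{w_i}{w_j}=1$ exactly when the two chords cross. Apply Lemma~\ref{lem:restrict}.
\end{proof}

Our first configuration is a clique that every row arranges in the same linear order. For a statement $S$, let $\mathbf 1_S$ be $1$ if $S$ holds and $0$ otherwise.

\begin{proposition}\label{prop:clique}
For every circle graph $H$, there exist $q$ and $m$ with the following property. Suppose that $G$ has a tower with $q$ rows, a clique $\{v_1,\dots,v_m\}\subseteq C$, vertices $y_{i,k}\in M_i$, and constants $\gamma_i\in\mathbb F_2$ such that
\[\ip{y_{i,k}}{v_l}=\gamma_i+\mathbf 1_{l\le k}\qquad\text{for all $i\in[q]$ and $k,l\in[m]$.}\]
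Then $H$ is a pivot-minor of $G$.
\end{proposition}
\begin{proof}
Let $V(H)=[h]$. Let $a_0,a_1,\dots,a_n$ be the sequence that starts with $0,1,0,2,\dots,0,h,0$ and continues with $b,b',0$ for each edge $bb'$ of $H$. We regard it as a closed walk whose $t$-th step goes from $a_{t-1}$ to $a_t$. For each $t$ such that $a_t=a_s$ for some $s<t$, choose one such $s$ and form the interval $\{s+1,\dots,t\}$. Call these intervals $I_1,\dots,I_r$. Let $J$ consist of a clique $\{u_1,\dots,u_n\}$ and an independent set $\{z_1,\dots,z_r\}$, where $z_i$ is adjacent to $u_t$ exactly when $t\in I_i$.

First we show that $H$ is a pivot-minor of $J$. Let $U=\{z_1,\dots,z_r\}$, let $Y$ consist of the vertices $u_{\max I_i}$, and let $B=\{u_{2b-1}:b\in[h]\}$ be the rest of the clique. A nonempty subset of $Y$ is not orthogonal to $U$, as we see from its first element. For $b\in[h]$, let $w_b$ be the set of all $u_t$ such that step $t$ enters or leaves $b$. Then $w_b\cap B=\{u_{2b-1}\}$. A closed walk has an even number of such steps, so $w_b$ has even size and is orthogonal to $U$. For $b\ne b'$, we get $\ip{w_b}{w_{b'}}=|w_b\cap w_{b'}|\bmod2$, which is $1$ exactly when $bb'\in E(H)$. So Lemma~\ref{lem:restrict} gives $H$.

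Now turn the tower into an array with $(n+1)L$ columns, where $L=2r+1$, keeping the vertices $v_l$ of the surviving columns and renumbering. By Lemma~\ref{lem:twist} and Ramsey's theorem, we may assume that it has $r$ rows, which are all spider rows or are pairwise untwisted star rows. Let $u_t=v_{tL}$. For $I_i=\{s+1,\dots,t\}$, let
\[
z_i=\begin{cases}
y_{i,sL+i}+y_{i,tL+i}&\text{for star rows,}\\
x_i+\sum_{e\in I_i}(y_{i,eL-i}+y_{i,eL+i})&\text{for spider rows.}
\end{cases}
\]
In both cases $\ip{z_i}{u_e}=\mathbf 1_{e\in I_i}$. Let $Y$ consist of one cell of each $z_i$ for star rows, and of all their cells for spider rows.

For star rows, the $z_i$ are orthogonal to the checks by~\eqref{eq:cancel}, and to each other because the rows are untwisted. For spider rows, the check of a cell of $z_i$ has exactly two neighbors in $z_i$. If $i<j$, then $T_i$ is anticomplete to $z_j$, and no column used by $z_j$ lies between $eL-i$ and $eL+i$. So \eqref{eq:cancel} shows that the $z_i$ are orthogonal to each other and to the checks of $Y$. In both cases Lemma~\ref{lem:restrict} gives $J$ as a pivot-minor of $G$.
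\end{proof}

Our second configuration provides connections of both parities. An \emph{even joint} for two vertices $y$, $y'$ is a common neighbor. An \emph{odd joint} is an edge $uv$ avoiding them such that
\[\ip yu\ip{y'}v+\ip yv\ip{y'}u=1,\]
so that pivoting $uv$ changes the adjacency of $y$ and $y'$. We say that $y,y'\notin Z$ are \emph{evenly} or \emph{oddly linked in $Z$} if, by pivoting inside $Z$, we can make $Z$ contain a joint of that parity. This depends only on the edges meeting $Z$.

A \emph{$(q,m)$-block system} consists of a tower with $q$ rows, disjoint and pairwise anticomplete \emph{blocks} $Z_1,\dots,Z_m\subseteq C$, and vertices $y^a_{i,k}\in M_i\cap N(Z_k)$ for $a\in\{0,1,2\}$, $i\in[q]$, and $k\in[m]$, satisfying the following.
\begin{enumerate}[(B1)]
\item $y^a_{i,k}$ is anticomplete to $Z_l$ whenever $l\ne k$.
\item For all $i$ and $k$, there is $a\in\{1,2\}$ such that $y^a_{i,k}$ and $y^{3-a}_{j,k}$ are oddly linked in $Z_k$ for all $j\ne i$.
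\item For all $k$ and all $i\ne j$, there is a parity with which $y^0_{i,k}$ is linked in $Z_k$ both to $y^1_{j,k}$ and to $y^2_{j,k}$.
\end{enumerate}

\begin{proposition}\label{prop:block}
For every circle graph $H$ and every graph $F$, there exist $q$ and $m$ such that every graph with a $(q,m)$-block system has $H$ or the line graph $L(F)$ as a pivot-minor.
\end{proposition}
\begin{proof}
We take $q$ large in terms of $H$ and $F$, and then $m$ large in terms of $q$.

\smallskip\noindent\emph{Step 1: an array with three sorts of rows.}
By discarding columns, we may assume that the choices in (B2) and (B3) do not depend on $k$. By discarding rows and by symmetry, we may assume that $a=1$ in (B2) and that the parity in (B3) depends only on whether $i<j$. For each pair $(i,a)$ in turn, apply Lemma~\ref{lem:hub} to $T_i$ and the vertices $y^a_{i,k}$, discarding columns but not yet pivoting. After discarding rows, whether we can get a star or a spider depends only on the \emph{sort} $a$.

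Order the three sorts so that spider sorts precede star sorts and sort $0$ is first or last. Divide the rows into three large consecutive groups, and give them the sorts in this order. For a row $i$ of sort $a$, let $y_{i,k}=y^a_{i,k}$ and perform the pivots found for $(i,a)$. After discarding columns, we have an array in which spider rows precede star rows.

Two cells of the same column with sorts $1$ and $2$ are oddly linked in its block. A cell of sort $0$ is linked to all cells of sorts $1$ and $2$ in its column with one fixed parity. If sort $1$ is a star sort, then by Lemma~\ref{lem:twist} and Ramsey's theorem we may assume that its rows are pairwise untwisted. We may also assume that $\rho=\ip{y_{i,k}}{y_{i,l}}$, for $k\ne l$, is the same for all these rows.

\smallskip\noindent\emph{Step 2: the layout.}
Let $J=F$ if sort $1$ is a star sort with $\rho=1$; we call this the \emph{clique case}. Otherwise let $J=H$. Give each vertex of $J$ its own row of sort $1$. For each edge $vv'$ of $J$, form a sequence of rows starting with the row of $v$ and ending with the row of $v'$, whose inner rows are used nowhere else. Its sorts are $1,2,1$ in the clique case and $1,2,0,1$ otherwise.

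To each two consecutive rows of such a sequence, assign a \emph{station}, which is a set of four consecutive columns. We choose the stations to be disjoint, with those of one sequence following each other in order and without gaps. Each vertex $v$ of $J$ also gets its own column $k_v$, after all stations.

Consider a station with columns $k,\dots,k+3$ and rows $i<j$. Pivot inside $Z_k$ to produce a joint for $y_{i,k}$ and $y_{j,k}$ with the parity given by Step~1. By (B1), we still have an array. We define the \emph{ends} $e_i$, $e_j$ of the two rows at this station as follows.
\begin{itemize}
\item If both are star rows, then $e_i=y_{i,k}$ and $e_j=y_{j,k}$.
\item If only $i$ is a spider row, then $e_i=y_{i,k}+y_{i,k+1}$ and $e_j=y_{j,k}$.
\item If both are spider rows, then let $\kappa=\ip{y_{i,k}+y_{i,k+1}}{p_{j,k}}$ and
\[e_j=y_{j,k}+y_{j,k+2},\qquad e_i=y_{i,k}+y_{i,k+1}+y_{i,k+2}+y_{i,k+3}+\kappa e_j.\]
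There is one exception. If $\kappa=1$ and the joint is even, then we let $e_i=y_{i,k}+y_{i,k+1}$ and $e_j=0$, and we replace the joint by $p_{j,k}$.
\end{itemize}
Put $\kappa=0$ in the first two cases. Next we define vectors called \emph{wires}.
\begin{itemize}
\item A spider row $i$ in use has one wire, the sum of $x_i$ and all its ends.
\item A star row of sort $0$ or $2$ in use has one wire, the sum of its two ends.
\item A star row $i$ belonging to a vertex $v$ has one wire $e+y_{i,k_v}$ for each of its ends $e$.
\end{itemize}
A wire \emph{visits} the stations of the ends in its definition, so each station is visited by two wires. If sort $1$ is a star sort with $\rho=0$, we also choose for each $v$ a neighbor $c_v\in Z_{k_v}$ of the cell $y_{i,k_v}$ of its row.

Let $Y$ consist of all cells of spider rows that occur in wires, one of the two cells of each star wire of sort $0$ or $2$, and the cells $y_{i,k_v}$ of the star rows belonging to vertices $v$. Then $Y$ is admissible. Each wire has exactly one vertex outside $Y$, and these vertices are distinct. Let $U$ be the set of checks of $Y$.

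\smallskip\noindent\emph{Step 3: the wires are orthogonal to $U$.}
A wire has an even number of cells in each row, so it is orthogonal to every $x_j$ by~\eqref{eq:cancel}. Let $p\in U$ be the check of a cell of a spider row, lying in a station $S$. It is anticomplete to all star wires, since star rows come later. An end of a spider row is a sum of pairs of cells, each pair lying in one row and within the station of that end. So $p$ is orthogonal to all such ends outside $S$, and only the two wires visiting $S$ remain.

In the wire of its own row, $p$ is adjacent to the center of the spider and to exactly one vertex of the end at $S$. If the other row of $S$ is later, then $p$ is anticomplete to its end. If it is earlier, then in the notation of Step~2 we have $p=p_{j,l}$ with $l\in\{k,k+2\}$. The pair $y_{i,l}+y_{i,l+1}$ contributes $\kappa$ to $\ip{e_i}p$, the other pair of row $i$ contributes $0$, and $\kappa e_j$ contributes $\kappa$. So every wire is orthogonal to $p$.

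The vertices of the joints and the vertices $c_v$ are anticomplete to $U$. By Lemma~\ref{lem:restrict}, there is a pivot-minor $G'$ whose vertices are these vertices and the wires, with adjacency given by the form.

\smallskip\noindent\emph{Step 4: the graph $G'$.}
Let $w$, $w'$ be wires of different rows that visit no common station. We claim that $\ip w{w'}=0$. If $w$ belongs to a spider row $i$, then $x_i$ and each end of $w$ are orthogonal to $w'$ by~\eqref{eq:cancel}. If $w$ is a star wire of sort $0$ or $2$, then its cells lie in two consecutive stations that contain no cell of $w'$, and \eqref{eq:cancel} applies again. By symmetry, it remains to consider two star wires of sort $1$. They use different columns and their rows are untwisted, which proves the claim.

Two distinct wires of the same row have product $3\rho=\rho$. By (B1), $c_v$ is adjacent exactly to the wires of the row of $v$. The joint of a station has no neighbors outside itself except for the two wires visiting that station. These wires are adjacent to it as $y_{i,k}+\kappa y_{j,k}$ and $y_{j,k}$ are, and so it is a joint of the same parity for them. In the exceptional case, $p_{j,k}$ is adjacent to the wire of row $j$ through $x_j$, to the wire of row $i$ since $\kappa=1$, and to no other wire by the argument of Step~3.

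For each odd joint, pivot it if its two wires are non-adjacent, and then delete it. Its two wires are now adjacent, and nothing else has changed.

Suppose that we are not in the clique case. An edge of $H$ gives wires $w,w_2,w_0,w'$ of sorts $1,2,0,1$, where $w$ is adjacent to $w_2$. If the other two joints were odd, then these wires form a path of length three whose inner vertices have degree two. If they are even, then apply Lemma~\ref{lem:restrict} with the two joints as $U$ and $Y=\{w_2,w_0\}$, replacing $w'$ by $w'+w_0+w_2$. This leaves just the edge $ww'$. We obtain $H$ with every edge replaced by a path of odd length, the branch vertices being the wires of sort $1$ or the vertices $c_v$. Pivoting and deleting two adjacent inner vertices shortens such a path by two, so $H$ is a pivot-minor.

In the clique case, the wires $w_{v,f}$ of the row of $v$, indexed by the edges $f$ at $v$, form a clique. For $f=vv'$, the wire of sort $2$ is adjacent exactly to $w_{v,f}$ and $w_{v',f}$. Apply Lemma~\ref{lem:restrict} with the wires of sort $2$ as $U$ and the vectors $w_{v,f}+w_{v',f}$, taking one term of each into $Y$. Two of these vectors have product $1$ exactly when the two edges share an end. So $L(F)$ is a pivot-minor.
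\end{proof}

\section{Bounding the chromatic number by neighborhoods}\label{sec:local}
From now on, $\cC$ is a pivot-minor-closed class containing neither a circle graph $H$ nor a line graph $L(F)$. All constants may depend on $H$ and $F$.

\begin{theorem}\label{thm:local}
There exists $K$ such that $\chi(G)\le\nu(G)^K$ for all $G\in\cC$.
\end{theorem}

We build block systems using the following two lemmas.

\begin{lemma}\label{lem:cover}
Let $\nu=\nu(G)$. If $\chi(G)>(2\nu)^q$, then $G$ has a tower with $q$ rows and $\chi(C)\ge\chi(G)/(2\nu)^q$, together with maps $y_i\colon C\to M_i$ such that for each $i$,
\begin{equation}\label{eq:parent}
\begin{minipage}{0.85\textwidth}
$y_i(c)$ is adjacent to $c$ for every vertex $c$, and every edge $dd'$ is separated by $y_i(d)$ or by $y_i(d')$.
\end{minipage}
\end{equation}
\end{lemma}
\begin{proof}
Start with $C=V(G)$ and add rows one at a time. Before each step, $\chi(C)>2\nu$. In a component of $G[C]$ of largest chromatic number, let $L_0,L_1,\dots$ be the distance classes from a vertex. Some $L_t$ has $\chi(L_t)\ge\chi(C)/2>\nu$, and so $t\ge2$. Let $T_i=L_0\cup\dots\cup L_{t-2}$ and $M_i=L_{t-1}$. Order $M_i$, and let $y_i(c)$ be the first neighbor of $c\in L_t$ in $M_i$.

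Color each fiber of $y_i$ properly from the same $\nu$ colors. Let the new set $C$ be a color class with chromatic number at least $\chi(L_t)/\nu$. For each of its edges $dd'$, we have $y_i(d)\ne y_i(d')$, and the earlier of the two separates $dd'$.
\end{proof}

\begin{lemma}\label{lem:oneblock}
In a tower with $q$ rows, let $D\subseteq X\subseteq C$, where $X$ is connected and $\chi(D)>2^{q^2}$. Let $y_i\colon D\to M_i$ satisfy \eqref{eq:parent} on $G[D]$. Then there are $c,d,d'\in D$ and shortest paths of $G[X]$ from $c$ to $d$ and to $d'$ such that the union $Z$ of their vertex sets satisfies (B2) and (B3) with $y^0_i=y_i(c)$, $y^1_i=y_i(d)$, and $y^2_i=y_i(d')$.
\end{lemma}
\begin{proof}
Fix $c\in D$, and for each $d\in D$ fix a shortest path $P_d$ of $G[X]$ from $c$ to $d$. For $i\ne j$, take a minimal subpath $Q_{ij}(d)$ of $P_d$ containing a neighbor of $y_i(c)$ and a neighbor of $y_j(d)$. One end of it is the only neighbor of $y_i(c)$ on it, and the other end is the only neighbor of $y_j(d)$. If such a path has at least three vertices, then after pivoting its first edge, its other vertices form a path with the same property. So $y_i(c)$ and $y_j(d)$ are evenly linked in $V(P_d)$ if $Q_{ij}(d)$ has an odd number of vertices, and oddly linked otherwise.

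Label each $d\in D$ by the parities of all paths $Q_{ij}(d)$. Since $\chi(D)>2^{q^2}$, two adjacent vertices $d$, $d'$ have the same label, which gives (B3). By~\eqref{eq:parent}, the edge $dd'$ is an odd joint as required by (B2).
\end{proof}

Let $\tau(G)$ be the maximum, over induced paths $P$ of $G$, of the chromatic number of the set of vertices at distance exactly two from $P$.

\begin{lemma}\label{lem:tau}
There exists $K_0$ such that $\chi(G)\le\nu(G)^{K_0}(1+\tau(G))$ for all $G\in\cC$.
\end{lemma}
\begin{proof}
Write $\nu=\nu(G)$ and $\tau=\tau(G)$. We may assume that $\nu\ge2$. With $q$, $m$ from Proposition~\ref{prop:block}, it suffices to show that
\[\chi(G)\le(2\nu)^q\bigl(2^{q^2}+2m(4\nu+\tau)\bigr).\]
Suppose not, take the tower of Lemma~\ref{lem:cover}, and let $C_1=C$. Given $C_k$, apply Lemma~\ref{lem:oneblock} with $D=X$ a component of $G[C_k]$ of largest chromatic number, obtaining $Z_k$. Let $C_{k+1}$ consist of the vertices of $X$ at distance at least three from $Z_k$ in $G$. By Lemma~\ref{lem:color}(c), $\chi(C_{k+1})\ge\chi(C_k)-2(4\nu+\tau)$. So we obtain $m$ blocks at pairwise distance at least three, and they satisfy (B1). This contradicts Proposition~\ref{prop:block}.
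\end{proof}

When $\tau$ is large, we may be unable to keep blocks far apart, but we can make them small.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $q$, $m$ be as in Proposition~\ref{prop:block}. Choose $q'$, $m'$, and $K$ sufficiently large, in this order. Suppose that $G\in\cC$ has $\chi(G)>\nu^K$, where $\nu=\nu(G)\ge2$. Take a tower with $q'$ rows by Lemma~\ref{lem:cover}, and let $C_1=C$. We construct blocks one at a time while pivoting inside $C$, so that the vertices of $C_k$ still have their original neighborhoods at the start of step $k$.

By Lemma~\ref{lem:tau}, $G[C_k]$ has an induced path $P$ such that the set $D$ of vertices at distance two from $P$ in $G[C_k]$ has $\chi(D)\ge\chi(C_k)/\nu^{K_0}-1$. Let $X=(N[V(P)]\cap C_k)\cup D$, and apply Lemma~\ref{lem:path} to $P$. The vertices of $D$ keep their neighborhoods, and $X$ now induces a connected graph of diameter at most $8$. So Lemma~\ref{lem:oneblock} gives a block $Z_k$ with at most $18$ vertices, and vertices $y^a_{i,k}$.

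Obtain $C_{k+1}$ from $D$ by deleting the closed neighborhoods of these at most $18+3q'$ vertices. Then $\chi(C_{k+1})\ge\chi(D)-(18+3q')\nu$. Later pivots are inside $C_{k+1}$, so they do not change the neighborhoods of these vertices. As $K$ is large, we can perform $m'$ steps. The result is a $(q',m')$-block system, except that (B1) is known only for $l>k$.

We now repair (B1). Number the vertices of each block. By Ramsey's theorem, we may assume that all blocks have the same size $s\le18$, and that for $l<k$ the neighborhood of $y^a_{i,k}$ in $Z_l$ is given by a vector $f^a_i\in\mathbb F_2^s$ not depending on $k$ and $l$. Keep $5m$ columns, and keep $q+1$ rows on which $f^a_i=f^a$ does not depend on $i$. Choose $A\subseteq\{0,1,2\}$ such that $(f^a)_{a\in A}$ is a basis of the span of $f^0,f^1,f^2$. Choose a set $S\subseteq[s]$ of $|A|$ coordinates on which this basis is still linearly independent.

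Divide the columns into $m$ consecutive groups of five. In each group, put into $U$ one vertex with each number in $S$, taking these vertices from distinct blocks among the first three. Put into $Y$ the vertices $y^a_{q+1,k}$ for $a\in A$, where $k$ is the fourth column. Then $U$ is independent. A nonempty subset of $Y$ is not orthogonal to $U$, as we see from the last group that it meets.

Let $B$ consist of $T_1\cup\dots\cup T_q$ and, for each fifth column $k$, the block $Z_k$ and the vertices $y^a_{i,k}$ with $i\le q$. For such a vertex $y=y^a_{i,k}$, write $f^a=\sum_{b\in A'}f^b$ with $A'\subseteq A$ and let
\[w_y=y+\sum_{b\in A'}y^b_{q+1,k-1}.\]
This vector is orthogonal to $Z_l$ for all $l\notin\{k-1,k\}$, and hence to $U$. It has the same products as $y$ with the vertices of $Z_k\cup T_1\cup\dots\cup T_q$. For all other $b\in B$, let $w_b=b$. Lemma~\ref{lem:restrict} now gives a pivot-minor of $G$ with a $(q,m)$-block system, contradicting Proposition~\ref{prop:block}.
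\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We call $X\subseteq V(G)$ \emph{guarded} if there are disjoint sets $M,W\subseteq V(G)-X$ such that
\begin{itemize}
\item every edge of $G[X]$ is separated by a vertex of $M$,
\item every vertex of $W$ is pure to $X$, and
\item for each $y\in M$, some $z\in W$ is complete to $X$ and non-adjacent to $y$, or is anticomplete to $X$ and adjacent to $y$.
\end{itemize}

The next lemma holds for all graphs. Its proof uses a version of the delayed decomposition of Bourneuf and Thomass\'e~\cite{BT}, and it allocates colors by clique number as Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} do for substitution. The quotient graphs in~\cite{BT} need not be induced subgraphs. We look one level further down, which lets us use induced subgraphs while still controlling their clique numbers.

\begin{lemma}\label{lem:decomp}
Let $d$ be a positive integer. If $\chi(X)\le\omega(X)^d$ for every guarded set $X$ of a graph $G$, then $\chi(G)\le\omega(G)^{12d+9}$.
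\end{lemma}
\begin{proof}
Let $\cP_0=\{V(G)\}$, and obtain the partition $\cP_{t+1}$ by splitting each $S\in\cP_t$ into \emph{children} as follows. If some vertex is mixed on $S$, then the children are the classes of vertices with the same neighborhood outside $S$. Otherwise, if $|S|\ge2$, they are $\{u\}$ and $S-\{u\}$ for some $u\in S$. A singleton is its own only child. Eventually all parts are singletons.

Every vertex outside $S$ is pure to each child of $S$. Applying this in both directions, we see that
\begin{equation}\label{eq:pure}
\text{children of distinct parts of $\cP_t$ are pure to each other.}
\end{equation}

\begin{claim}\label{cl:rep}
If $X$ is a subset of a part $S$ with at most one vertex in each grandchild of $S$, then $\chi(X)\le\omega(X)^{2d}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:rep}]
First let $X'$ be a subset of a part $S'$ with no edge inside a child of $S'$. We show that $\chi(X')\le\omega(X')^d$. If $S'$ has at most two children, then $G[X']$ is bipartite. Otherwise the set $M$ of vertices mixed on $S'$ has at least two elements and separates all edges of $G[X']$. It is contained in $S^+-S'$, where $S^+$ is the parent of $S'$. Hence $S^+$ was split by neighborhoods, and $X'$ is guarded with $W=V(G)-S^+$.

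Applying this to each child of $S$, we divide $X$ into $\omega(X)^d$ sets with no edge inside a child of $S$. Applying it to $S$, we color each of these sets with $\omega(X)^d$ colors.
\end{proof}

The \emph{level} of an edge is the largest $t$ such that one part of $\cP_t$ contains both of its ends. For $r\in\{0,1,2\}$, let $G_r$ be the spanning subgraph formed by the edges with level congruent to $r$ modulo $3$. Let $c=4d+3$. We prove by downward induction on $t\equiv r\pmod3$ that
\[\chi(G_r[S])\le\omega(G[S])^c\qquad\text{for all $S\in\cP_t$.}\]
This suffices, because $G_r$ has no edges between parts of $\cP_r$, and $\chi(G)\le\chi(G_0)\chi(G_1)\chi(G_2)$.

Singletons satisfy the inequality. In general, let $\omega=\omega(G[S])$. For each grandchild $D$ of $S$, let $w(D)$ be the largest clique number in $G$ of a child of $D$, and choose a vertex $x_D$ in a child attaining it. For $j\ge0$, let $\cD_j$ be the set of grandchildren with $\omega/2^{j+1}<w(D)\le\omega/2^j$. By~\eqref{eq:pure}, pairwise adjacent vertices $x_D$ lie in pairwise complete children. So $\{x_D:D\in\cD_j\}$ has clique number less than $2^{j+1}$, and by Claim~\ref{cl:rep} it has a proper coloring with $2^{2d(j+1)}$ colors.

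For each child $E$ of each $D$, color $G_r[E]$ with integers in $[w(D)^c]$ by induction. If $D\in\cD_0$, we keep these colors. If $D\in\cD_j$ with $j\ge1$, we pair them with the color of $x_D$. The number of pairs used for $\cD_j$ is at most
\[2^{2d(j+1)}(\omega/2^j)^c\le2^{-j-2}\omega^c.\]
So we can rename these pairs injectively as integers in the interval
\[I_j=\bigl((1-2^{-j-1})\omega^c,\ (1-2^{-j-2})\omega^c\bigr].\]
These intervals are disjoint, and all colors lie in $[\omega^c]$.

An edge of $G_r[S]$ that is not inside a set $E$ has level $t$. By~\eqref{eq:pure}, it joins grandchildren $D\in\cD_i$ and $D'\in\cD_j$ that are complete to each other, say with $i\le j$. As $w(D)+w(D')\le\omega$, we have $j\ge1$. If $i=j$, then $x_D$ and $x_{D'}$ have different colors. If $1\le i<j$, then $D$ and $D'$ use disjoint intervals. If $i=0$, then $w(D)<(1-2^{-j-1})\omega$, so all colors on $D$ lie below $I_j$. Hence the coloring is proper.
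\end{proof}

A tower is \emph{separating} if, for every $i$, each edge of $G[C]$ is separated by a vertex of $M_i$. Let $\cC_q$ be the class of all graphs $G[C]$ arising from separating towers with $q$ rows in graphs $G\in\cC$. It is a subclass of $\cC$ closed under taking induced subgraphs, and $\cC_0=\cC$.

\begin{lemma}\label{lem:top}
There exists $q$ such that $\cC_q$ is polynomially $\chi$-bounded.
\end{lemma}
\begin{proof}
Let $q_0$ and $m$ be given by Proposition~\ref{prop:clique}, let $q=2q_0$, and let $n$ be large in terms of $q$ and $m$. Suppose that $G\in\cC$ has a separating tower with $q$ rows in which $\chi(C)$ exceeds a sufficiently large power of $\omega(C)\ge2$.

Let $C_0=C$. For $k=1,\dots,n$, use Theorem~\ref{thm:local} to choose $v_k\in C_{k-1}$ such that $X=N(v_k)\cap C_{k-1}$ has $\chi(X)\ge\chi(C_{k-1})^{1/K}-1$. Choose an edge $u_ku'_k$ of $G[X]$ by Lemma~\ref{lem:color}(b), and vertices $y_{i,k}\in M_i$ separating it. Divide $X-N[\{u_k,u'_k\}]$ into $2^q$ sets according to adjacency to $y_{1,k},\dots,y_{q,k}$, and let $C_k$ be one with largest chromatic number. Since $\chi(C_{k-1})$ is at most a fixed polynomial in $\omega(C)$ and $\chi(C_k)$, all $n$ steps can be performed.

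The vertices $v_k$ form a clique, and the edges $u_ku'_k$ are pairwise anticomplete. The vertex $v_l$ is complete to $\{u_k,u'_k\}$ if $l\le k$, and anticomplete to it otherwise. Also $\ip{y_{i,k}}{u_l+u'_l}$ is $1$ for $l=k$ and $0$ for $l>k$. By Ramsey's theorem, we can keep $3m+1$ indices and renumber them so that
\[\ip{y_{i,k}}{v_l}=\beta_i,\quad\ip{y_{i,k}}{u_l+u'_l}=\delta_i\quad(l<k),\qquad\ip{y_{i,k}}{v_l}=\gamma_i\quad(l>k).\]
Keep $q_0$ rows with the same value of $\beta_i+\gamma_i$. If it is $1$, then
\begin{equation}\label{eq:half}
\ip{y_{i,3k+1}}{v_{3l}}=\gamma_i+\mathbf 1_{l\le k}\qquad\text{for all $k,l\in[m]$.}
\end{equation}
If it is $0$, then pivot all edges $u_tu'_t$ with $3\nmid t$. By~\eqref{eq:pivot}, the vertices $v_l$ still form a clique, and $\ip{y_{i,3k+1}}{v_{3l}}$ changes by
\[\sum_{t\ge3l,\ 3\nmid t}\ip{y_{i,3k+1}}{u_t+u'_t}.\]
This sum is $0$ if $l>k$, and it is $1+2(k-l)\delta_i=1$ if $l\le k$. So \eqref{eq:half} holds after the pivots. In both cases Proposition~\ref{prop:clique} gives $H\in\cC$, a contradiction.
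\end{proof}

\begin{lemma}\label{lem:down}
If $\cC_{q+1}$ is polynomially $\chi$-bounded, then so is $\cC_q$.
\end{lemma}
\begin{proof}
Suppose that $\chi\le\omega^e$ on $\cC_{q+1}$. Consider a separating tower with $q$ rows in $G\in\cC$. Let $v\in C$ and $D=N(v)\cap C$. Let $X$ be a guarded set of $G[D]$, with sets $M$ and $W$ as in the definition.

\begin{claim}\label{cl:row}
If $a,b\in X$ are adjacent and $X'=(X\cap N(a))-N[b]$, then $G[X']\in\cC_{q+1}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:row}]
Let $G'=G\wedge vb$ and $S=N_G(b)\cap D$. Within $D-\{b\}$, this pivot complements exactly the pairs with one vertex in $S$, and the neighborhood of $v$ becomes $S$. The set $S$ contains $a$ and the set $W_1$ of vertices of $W$ complete to $X$. It is disjoint from $X'$ and from $W_0=W-W_1$.

So $G'[X']=G[X']$, and $T=\{v,a\}\cup W$ is anticomplete to $X'$ in $G'$. The set $T$ is connected in $G'$, because $v$ is complete to $W_1\cup\{a\}$ and $a$ is complete to $W_0$. Let $y\in M$. If $y\in S$, then $y$ is adjacent to $v$ in $G'$. Otherwise, $y$ has in $G$ a neighbor in $W_0$ or a non-neighbor in $W_1$, and this vertex is adjacent to $y$ in $G'$.

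Thus $(T_1,M_1,\dots,T_q,M_q,T,M,X')$ is a tower in $G'$. Since $v$ and $b$ are pure to $X'$, the neighborhood in $X'$ of each vertex of $M_1\cup\dots\cup M_q\cup M$ is either unchanged or complemented. So this tower is separating.
\end{proof}

By Claim~\ref{cl:row} and Lemma~\ref{lem:color}(a), $\nu(G[X])\le1+\omega(X)(1+\omega(X)^e)$. Theorem~\ref{thm:local} then gives $\chi(X)\le\omega(X)^d$ for an integer $d$ depending only on $e$ and $K$. As $X$ was an arbitrary guarded set of $G[D]$, Lemma~\ref{lem:decomp} gives $\chi(D)\le\omega(C)^{12d+9}$. As $v$ was arbitrary, one more application of Theorem~\ref{thm:local} gives $\chi(C)\le(1+\omega(C)^{12d+9})^K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ from Lemma~\ref{lem:top} and apply Lemma~\ref{lem:down} $q$ times. It follows that $\cC_0=\cC$ is polynomially $\chi$-bounded.
\end{proof}

\section{Discussions}\label{sec:discussion}
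We have not proved Conjecture~\ref{con:main} for every $H$. Theorem~\ref{thm:main} says that a class violating it must contain all circle graphs or all line graphs. Neither family is itself an obstruction to polynomial $\chi$-boundedness, by the theorem of Davies and McCarty~\cite{DM} and by Vizing's theorem.

Each of the two families enters the proof at a single point. Circle graphs arise from twisted star rows in Lemma~\ref{lem:twist}, and line graphs arise from the clique case of Proposition~\ref{prop:block}. In every other case, the constructions of Section~\ref{sec:find} produce an arbitrary prescribed graph.

Section~\ref{sec:proof} uses the excluded line graph only through Theorem~\ref{thm:local}. So for a circle graph $H$, Conjecture~\ref{con:main} is equivalent to a positive answer to the following problem.

\begin{problem}
Let $H$ be a circle graph. Does there exist $K$ such that $\chi(G)\le\nu(G)^K$ for every graph $G$ with no pivot-minor isomorphic to $H$?
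\end{problem}

Finally, our exponent in Corollary~\ref{cor:cycle} comes from repeated uses of Ramsey's theorem. It would be interesting to know how fast the best exponent grows with $k$.

\begin{thebibliography}{99}
\bibitem{BP} M.~Bonamy and M.~Pilipczuk, \emph{Graphs of bounded cliquewidth are polynomially $\chi$-bounded}, Adv. Comb. (2020), Paper No.~8.
\bibitem{Bouchet} A.~Bouchet, \emph{Connectivity of isotropic systems}, Ann. New York Acad. Sci. \textbf{555} (1989), 81--93.
\bibitem{BT} R.~Bourneuf and S.~Thomass\'e, \emph{Bounded twin-width graphs are polynomially $\chi$-bounded}, Adv. Comb. (2025), Paper No.~2.
\bibitem{BDW} M.~Bria\'nski, J.~Davies, and B.~Walczak, \emph{Separating polynomial $\chi$-boundedness from $\chi$-boundedness}, Combinatorica \textbf{44} (2024), 1--8.
\bibitem{CKO} I.~Choi, O.~Kwon, and S.~Oum, \emph{Coloring graphs without fan vertex-minors and graphs without cycle pivot-minors}, J. Combin. Theory Ser. B \textbf{123} (2017), 126--147.
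\bibitem{CPST} M.~Chudnovsky, I.~Penev, A.~Scott, and N.~Trotignon, \emph{Substitution and $\chi$-boundedness}, J. Combin. Theory Ser. B \textbf{103} (2013), 567--586.
\bibitem{CSS} M.~Chudnovsky, A.~Scott, and P.~Seymour, \emph{Induced subgraphs of graphs with large chromatic number. V. Chandeliers and strings}, arXiv:1609.00314.
\bibitem{Davies} J.~Davies, \emph{Vertex-minor-closed classes are $\chi$-bounded}, Combinatorica \textbf{42} (2022), 1049--1079.
\bibitem{DaviesEH} J.~Davies, \emph{Pivot-minors and the Erd\H{o}s-Hajnal conjecture}, arXiv:2305.09133.
\bibitem{DM} J.~Davies and R.~McCarty, \emph{Circle graphs are quadratically $\chi$-bounded}, Bull. Lond. Math. Soc. \textbf{53} (2021), 673--679.
\bibitem{GKMW} J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan, \emph{The grid theorem for vertex-minors}, J. Combin. Theory Ser. B \textbf{158} (2023), 93--116.
\bibitem{KO} J.~Kim and S.~Oum, \emph{The Erd\H{o}s-Hajnal property for graphs with no fixed cycle as a pivot-minor}, arXiv:2003.12960.
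\bibitem{KKOS} R.~Kim, O.~Kwon, S.~Oum, and V.~Sivaraman, \emph{Classes of graphs with no long cycle as a vertex-minor are polynomially $\chi$-bounded}, J. Combin. Theory Ser. B \textbf{140} (2020), 372--386.
\bibitem{Oum05} S.~Oum, \emph{Rank-width and vertex-minors}, J. Combin. Theory Ser. B \textbf{95} (2005), 79--100.
\bibitem{Oum09} S.~Oum, \emph{Excluding a bipartite circle graph from line graphs}, J. Graph Theory \textbf{60} (2009), 183--203.
\bibitem{Wagon} S.~Wagon, \emph{A bound on the chromatic number of graphs without certain induced subgraphs}, J. Combin. Theory Ser. B \textbf{29} (1980), 345--346.
\end{thebibliography}

\end{document}
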